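\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\medskip\noindent\textit{Remark:}}{\medskip}

\title{On the Log-Sobolev Constant of Log-Concave Vectors via Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizeul proved that the log-Sobolev constant of a $1$-subgaussian log-concave vector in $\R^n$ is $O(n^{1/4})$. We give a short proof, with the explicit bound $8n^{1/4}$. The main step is one application of the Pr\'ekopa--Leindler inequality to the difference of two independent copies of the vector, their sum being held fixed. The same step recovers Bizeul's two other general estimates, and the bound of Lee and Vempala for compactly supported measures.
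\end{abstract}

\section{Introduction and results}

The log-Sobolev constant $\rho_{LS}(\mu)$ of a probability measure $\mu$ on $\R^n$ is the least $\rho\geq0$ such that
\begin{equation}\label{eq:LS}
\Ent_\mu(f^2):=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu\ \leq\ 2\rho^2\int|\nabla f|^2\,d\mu
\end{equation}
for all smooth $f$. If $X$ has law $\mu$, we also write $\rho_{LS}(X)$. We call $\mu$ and $X$ \emph{log-concave} when $d\mu=e^{-V}dx$ with $V:\R^n\to\R\cup\{+\infty\}$ convex. For a real random variable $Y$ and $p=1,2$, put $\norm{Y}_{\psi_p}=\inf\{t>0:\E e^{|Y/t|^p}\leq2\}$. The vector $X$ is \emph{$1$-subgaussian} when $\norm{(X-\E X)\cdot\theta}_{\psi_2}\leq1$ for every unit vector $\theta$. Throughout, $X'$ is an independent copy of $X$, and $\lesssim$ hides a universal constant.

By Herbst's argument, \eqref{eq:LS} forces linear forms to be subgaussian. Bizeul \cite{Biz} conjectured a dimension-free converse for log-concave vectors, in analogy with the Kannan--Lov\'asz--Simonovits (KLS) conjecture. In other words, he asked whether
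\[
G_n=\sup\bigl\{\rho_{LS}(X):\ X\text{ log-concave and $1$-subgaussian in }\R^n\bigr\}
\]
is bounded. Bobkov's inequality $\rho_{LS}(X)\lesssim\norm{\,|X|\,}_{\psi_2}$ \cite{Bob} gives $G_n\lesssim\sqrt n$, and the main theorem of \cite{Biz} is the bound $G_n\lesssim n^{1/4}$. Our purpose is to give a simple proof of it.

\begin{thm}\label{thm:main}
For every $n\geq1$,
\[
G_n\leq 8\,n^{1/4}.
\]
\end{thm}

The original proof combines a concentration estimate obtained by stochastic localization \cite{Biz2}, Chen's bound on the KLS constant \cite{Chen}, a net argument, and E.~Milman's theorem that Gaussian concentration implies the log-Sobolev inequality for log-concave measures \cite{Mil}; see also \cite[Section~8]{KL}. None of these is needed here. We deduce Theorem~\ref{thm:main} from the following criterion, whose hypothesis is easily checked with $s=\sqrt n$.

\begin{thm}\label{thm:overlap}
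Let $X$ be a centered log-concave vector, and let $s>0$ satisfy $\E e^{X\cdot X'/s}\leq2$. Then
\[
\rho_{LS}^2(X)\leq 64\,s.
\]
\end{thm}

The closest earlier work is that of Li and Zadik \cite{LZ}. They already derive Bizeul's bound from this exponential moment, and up to the value of the constant the criterion is theirs. They observe $X$ through a Gaussian channel, where $\E e^{X\cdot X'/s}-1$ is the $\chi^2$-divergence between the output and pure noise. They convert this into a contraction of relative entropy along the channel, and conclude with the Bakry--\'Emery criterion for the posterior measures. Their contraction lemma is the substantial step. It is proved first under a support condition, by entropy duality and a transport inequality. A longer argument then removes that condition, using a splitting of the likelihood ratio, a comparison of divergences, and Cheeger's inequality for a resampling kernel.

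Our proof needs no channel and no contraction lemma. It rests on the identity
\begin{equation}\label{eq:polar}
x\cdot x'=|z|^2-|w|^2,\qquad\text{where } x=z+w,\quad x'=z-w.
\end{equation}
Give the pair $(X,X')$ the weight $e^{x\cdot x'/s}$ and fix $z$. By \eqref{eq:polar}, the law of $w$ is then strongly log-concave. It is also even, and the reflection $w\mapsto-w$ exchanges the two copies. The Pr\'ekopa--Leindler inequality therefore compares $X$ with $X'$ directly, and gives a transport inequality for $\mu$ in a few lines (Lemma~\ref{lem:key} and Proposition~\ref{prop:T2}). This symmetrization is the contribution of the present note. The passage from there to \eqref{eq:LS} is a short, standard use of two textbook facts, the HWI inequality and Rothaus' lemma.

Stronger bounds on $G_n$ are available by longer arguments. Li and Zadik go on to prove $G_n\lesssim n^{1/8}$, and a preprint of OpenAI \cite{OAI} announces a proof of Bizeul's conjecture. The KLS conjecture itself has recently been settled, see for instance \cite{BKL}. We use none of these results, and we do not improve on them.

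\medskip

Since $z$ is fixed during the argument, the weight may be multiplied by any function of $x+x'$. This gives a more flexible statement.

\begin{thm}\label{thm:general}
Let $X$ be a log-concave vector in $\R^n$. For every Borel function $h:\R^n\to\R$,
\[
\rho_{LS}^2(X)\leq32\,\bigl\lVert\,|X-X'|^2-h(X+X')\,\bigr\rVert_{\psi_1}.
\]
\end{thm}

The choice $h=0$ gives back Bobkov's inequality. We also recover three estimates that were first obtained by localization methods.

\begin{cor}\label{cor}
Let $X$ be a log-concave vector in $\R^n$.
\begin{enumerate}
\item If $X$ is $1$-subgaussian, then $\rho_{LS}(X)\lesssim1+(\Tr\Cov(X))^{1/4}$.
\item $\rho_{LS}^2(X)\leq128\,\bigl\lVert\,|X|^2-\E|X|^2\,\bigr\rVert_{\psi_1}$.
\item If the support of $X$ has diameter $D$, then $\rho_{LS}^2(X)\lesssim D\,\norm{\Cov(X)}_{op}^{1/2}$.
\end{enumerate}
\end{cor}

The first item contains \cite[Theorem~5]{Biz}, where $n\norm{\Cov(X)}_{op}$ stands in place of the trace. The second is \cite[Theorem~6]{Biz}. For isotropic $X$, the third is a theorem of Lee and Vempala \cite{LV}.

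Several ingredients are borrowed. Deriving infimum-convolution inequalities from Pr\'ekopa--Leindler is Maurey's idea \cite{Mau}, and their duality with transport inequalities is due to Bobkov and G\"otze \cite{BG}. Comparison of a log-concave measure with a Gaussian reweighting of it appears in \cite{Mil2,BM}. Otto and Villani \cite{OV} used HWI to pass from transport to log-Sobolev inequalities; see \cite{GRS} for a related argument starting from concentration. Splitting at a median after Rothaus' lemma is as in \cite{BR}.

\subsection*{Organization of the paper}

Section~\ref{sec:main} states the classical facts that we use and proves Theorems~\ref{thm:main} and~\ref{thm:overlap}. Section~\ref{sec:more}, which is not needed for them, proves Theorem~\ref{thm:general} and Corollary~\ref{cor}.

\section{Background and Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Classical inequalities}

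Let $\mu$ be a probability measure and let $\nu=g^2\mu$ be another one, with $g$ bounded. We write $H(\nu|\mu)=\Ent_\mu(g^2)$ for the relative entropy. Jensen's inequality gives, for $F\in L^1(\nu)$,
\begin{equation}\label{eq:gibbs}
\int F\,d\nu\leq H(\nu|\mu)+\log\int e^F d\mu.
\end{equation}
By Kantorovich duality \cite[Theorem~1.3]{Vil}, the quadratic Wasserstein distance satisfies, for every $s>0$,
\begin{equation}\label{eq:dual}
\frac{W_2^2(\nu,\mu)}{4s}=\sup_{\alpha,\beta}\left(\int\alpha\,d\nu-\int\beta\,d\mu\right),
\end{equation}
where $\alpha,\beta$ range over the bounded continuous functions such that
\begin{equation}\label{eq:pair}
\alpha(x)-\beta(y)\leq\frac{|x-y|^2}{4s}\qquad\text{for all }x,y\in\R^n.
\end{equation}
We quote three more results.

\paragraph{The Pr\'ekopa--Leindler inequality \cite{Pre}.}
If $p,q,k\geq0$ are measurable functions on $\R^n$ with $p(u)q(v)\leq k\bigl(\frac{u+v}2\bigr)^2$ for all $u,v$, then $\int p\int q\leq(\int k)^2$.

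\paragraph{The HWI inequality \cite[Theorem~3]{OV}.}
If $\mu$ is log-concave, $g$ is bounded and Lipschitz, and $\nu=g^2\mu$ is a probability measure, then
\begin{equation}\label{eq:HWI}
H(\nu|\mu)^2\leq4\,W_2^2(\nu,\mu)\int|\nabla g|^2d\mu.
\end{equation}
(The potential is assumed $C^2$ in \cite{OV}. In general, convolve $\mu$ with a small Gaussian and renormalize $g$. The smoothed measures are log-concave and converge in total variation and in $W_2$, so every term of \eqref{eq:HWI} converges.)

\paragraph{Rothaus' lemma \cite{Rot}, \cite[Lemma~5.1.4]{BGL}.}
For every probability measure $\mu$, bounded measurable $f$ and $m\in\R$,
\begin{equation}\label{eq:rothaus}
\Ent_\mu(f^2)\leq\Ent_\mu\bigl((f-m)^2\bigr)+2\int(f-m)^2d\mu.
\end{equation}

\subsection{A symmetrization argument}

\begin{lem}\label{lem:key}
Let $X$ be log-concave, let $s>0$, and let $\alpha,\beta$ be bounded continuous functions satisfying \eqref{eq:pair}. Then
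\[
\E\, e^{\alpha(X)-\beta(X')+X\cdot X'/s}\ \leq\ \E\, e^{X\cdot X'/s}.
\]
\end{lem}

\begin{proof}
Let $e^{-V}$ be the density of $X$. Fix $z\in\R^n$ and set
\[
k(w)=e^{-V(z+w)-V(z-w)-|w|^2/s},\qquad F(w)=\alpha(z+w)-\beta(z-w).
\]
Let $u,v\in\R^n$. The convexity of $V$ and the parallelogram identity give
\[
k(u)k(v)\leq k\Bigl(\frac{u+v}2\Bigr)^2e^{-|u-v|^2/(2s)}.
\]
Exchanging the two terms that involve $\beta$, and using \eqref{eq:pair} twice,
\[
F(u)+F(-v)=\bigl[\alpha(z+u)-\beta(z+v)\bigr]+\bigl[\alpha(z-v)-\beta(z-u)\bigr]\leq\frac{|u-v|^2}{2s}.
\]
So Pr\'ekopa--Leindler applies to $p(u)=e^{F(u)}k(u)$, $q(v)=e^{F(-v)}k(v)$ and $k$. Since $k$ is even, $\int p=\int q$, and therefore
\begin{equation}\label{eq:fiber}
\int e^{F(w)}k(w)\,dw\leq\int k(w)\,dw.
\end{equation}
Multiply by $2^ne^{|z|^2/s}$ and integrate in $z$. By \eqref{eq:polar}, the change of variables $(x,x')=(z+w,z-w)$ gives the claim.
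\end{proof}

\begin{prop}\label{prop:T2}
Let $X\sim\mu$ be centered and log-concave, and let $s>0$. Every probability measure $\nu$ with a bounded density relative to $\mu$ satisfies
\[
W_2^2(\nu,\mu)\leq4s\Bigl(H(\nu|\mu)+\log\E e^{X\cdot X'/s}\Bigr).
\]
\end{prop}

\begin{proof}
Take $\alpha,\beta$ as in \eqref{eq:pair}. Apply \eqref{eq:gibbs} to the function $\alpha(x)-\beta(x')+x\cdot x'/s$ and the measures $\nu\otimes\mu$ and $\mu\otimes\mu$, whose relative entropy is $H(\nu|\mu)$. As $\mu$ is centered, $x\cdot x'$ has mean zero under $\nu\otimes\mu$. Hence, by Lemma~\ref{lem:key},
\[
\int\alpha\,d\nu-\int\beta\,d\mu\leq H(\nu|\mu)+\log\E e^{X\cdot X'/s},
\]
and we conclude by \eqref{eq:dual}.
\end{proof}

\subsection{From transport to log-Sobolev}

The additive constant in Proposition~\ref{prop:T2} is harmless, because a function that vanishes on half of the space has enough entropy to absorb it.

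\begin{lem}\label{lem:tight}
Let $\mu$ be log-concave. Suppose that $W_2^2(\nu,\mu)\leq K\bigl(H(\nu|\mu)+\log2\bigr)$ for every probability measure $\nu$ with a bounded density relative to $\mu$. Then $\rho_{LS}^2(\mu)\leq16K$.
\end{lem}

\begin{proof}
Let $g$ be bounded and Lipschitz, with $\mu(g\neq0)\leq1/2$. We claim that
\begin{equation}\label{eq:half}
\log2\int g^2d\mu\ \leq\ \Ent_\mu(g^2)\ \leq\ 8K\int|\nabla g|^2d\mu.
\end{equation}
By homogeneity we may assume that $\nu=g^2\mu$ is a probability measure. Put $H=H(\nu|\mu)$. Jensen's inequality gives $-H=\int\log(g^{-2})\,d\nu\leq\log\mu(g\neq0)\leq-\log2$, which is the first inequality. Consequently $W_2^2(\nu,\mu)\leq2KH$, and \eqref{eq:HWI} gives the second.

By truncation, it suffices to prove \eqref{eq:LS} for a bounded Lipschitz function $f$. Let $m$ be a median of $f$, so that \eqref{eq:half} applies to both $g_\pm=(f-m)_\pm$. We have $(f-m)^2=g_+^2+g_-^2$, and $|\nabla f|^2=|\nabla g_+|^2+|\nabla g_-|^2$ almost everywhere. Entropy is subadditive, being convex and homogeneous. Thus \eqref{eq:rothaus}, \eqref{eq:half} and $2/\log2\leq3$ yield
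\[
\Ent_\mu(f^2)\leq\sum_\pm\Bigl(\Ent_\mu(g_\pm^2)+2\int g_\pm^2d\mu\Bigr)\leq4\sum_\pm\Ent_\mu(g_\pm^2)\leq32K\int|\nabla f|^2d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
By Proposition~\ref{prop:T2}, Lemma~\ref{lem:tight} applies with $K=4s$.
\end{proof}

\subsection{Subgaussian vectors}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be log-concave and $1$-subgaussian in $\R^n$. After a translation, it is centered. We recall why
\begin{equation}\label{eq:laplace}
\E e^{X\cdot u}\leq e^{|u|^2}\qquad\text{for all }u\in\R^n.
\end{equation}
Write $X\cdot u=\lambda Y$, where $\lambda=|u|$, $\E Y=0$ and $\E e^{Y^2}\leq2$. If $\lambda\leq1$, then $e^t\leq t+e^{t^2}$ and Jensen's inequality give $\E e^{\lambda Y}\leq2^{\lambda^2}$. If $\lambda\geq1$, then $\lambda Y\leq Y^2+\lambda^2/4$ gives $\E e^{\lambda Y}\leq2e^{\lambda^2/4}$. Each bound is at most $e^{\lambda^2}$ in its range.

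Now apply \eqref{eq:laplace} to $X'$, conditionally on $X$, and use the convexity of the exponential:
\[
\E e^{X\cdot X'/\sqrt n}\ \leq\ \E e^{|X|^2/n}\ \leq\ \frac1n\sum_{i=1}^n\E e^{X_i^2}\ \leq\ 2.
\]
Theorem~\ref{thm:overlap} gives $\rho_{LS}^2(X)\leq64\sqrt n$.
\end{proof}

\begin{rmk}
A reader who grants Milman's theorem \cite{Mil}, as \cite{Biz} does, can skip Proposition~\ref{prop:T2} and Lemma~\ref{lem:tight}. Indeed, for a bounded $1$-Lipschitz function $f$ and $\lambda\in\R$, the pair $\alpha=\lambda f$, $\beta=\lambda f+s\lambda^2$ satisfies \eqref{eq:pair}. Lemma~\ref{lem:key} with $s=\sqrt n$, and Jensen's inequality in $X'$, then give the Gaussian concentration bound
\[
\E e^{\lambda(f(X)-\E f(X))}\leq2e^{\lambda^2\sqrt n}.
\]
\end{rmk}

\begin{rmk}
The exponent $1/4$ is the limit of Theorem~\ref{thm:overlap}. For a standard Gaussian vector and $s>1$, one has $\E e^{X\cdot X'/s}=(1-s^{-2})^{-n/2}$, so the hypothesis requires $s\gtrsim\sqrt n$.
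\end{rmk}

\section{Proof of Theorem \ref{thm:general}}\label{sec:more}

\subsection{A general weight}

Let $\mu$ be the law of $X$. Put $Q(x,x')=\frac14\bigl(h(x+x')-|x-x'|^2\bigr)$, and let $s>0$ satisfy $\E e^{|Q(X,X')|/s}\leq2$. In the coordinates \eqref{eq:polar}, $Q=h(2z)/4-|w|^2$. Multiplying \eqref{eq:fiber} by $2^ne^{h(2z)/(4s)}$ and integrating in $z$, we find that
\[
\E e^{\alpha(X)-\beta(X')+Q(X,X')/s}\leq\E e^{Q(X,X')/s}\leq2
\]
whenever $\alpha,\beta$ are bounded, continuous and satisfy \eqref{eq:pair}. Let $\nu$ be a probability measure with a bounded density relative to $\mu$. Two applications of \eqref{eq:gibbs} give
\begin{align*}
\int\alpha\,d\nu-\int\beta\,d\mu+\frac1s\int Q\,d(\nu\otimes\mu)&\leq H(\nu|\mu)+\log2,\\
-\frac1s\int Q\,d(\nu\otimes\mu)&\leq H(\nu|\mu)+\log2.
\end{align*}
Adding them and using \eqref{eq:dual}, we see that Lemma~\ref{lem:tight} applies with $K=8s$. Hence $\rho_{LS}^2(X)\leq128s$. Taking the infimum over $s$ proves Theorem~\ref{thm:general}.\qed

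\subsection{Proof of Corollary \ref{cor}}

\paragraph{Item 1.}
Assume that $X$ is centered. Put $T=\E|X|^2=\Tr\Cov(X)$, $\xi=|X|-\E|X|$ and $\rho=\rho_{LS}(X)$, which is finite by Theorem~\ref{thm:main}. Herbst's argument \cite[Section~5.4]{BGL} gives $\E e^{\lambda\xi}\leq e^{\rho^2\lambda^2/2}$ for all real $\lambda$. Averaging over a centered Gaussian $\lambda$ of variance $1/(2\rho^2)$ gives $\E e^{\xi^2/(4\rho^2)}\leq\sqrt2$. Let $s^2=8(T+\rho^2)$. By \eqref{eq:laplace} and $|X|^2\leq2T+2\xi^2$,
\[
\E e^{X\cdot X'/s}\leq\E e^{|X|^2/s^2}\leq e^{1/4}\sqrt2<2.
\]
Theorem~\ref{thm:overlap} yields $\rho^2\lesssim\sqrt T+\rho$, whence $\rho^2\lesssim1+\sqrt T$.

\paragraph{Item 2.}
Take $h(u)=4\E|X|^2-|u|^2$ in Theorem~\ref{thm:general}. Then
\[
|X-X'|^2-h(X+X')=2\bigl(|X|^2-\E|X|^2\bigr)+2\bigl(|X'|^2-\E|X'|^2\bigr),
\]
and the triangle inequality gives the result.

\paragraph{Item 3.}
Center $X$, so that $|X'|\leq D$. By Borell's lemma \cite{Bor}, there is a universal $C$ such that $\norm{X\cdot u}_{\psi_1}\leq C\,(\E(X\cdot u)^2)^{1/2}$ for all $u$. Conditioning on $X'$, we see that Theorem~\ref{thm:overlap} applies with $s=CD\norm{\Cov(X)}_{op}^{1/2}$.\qed

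\end{document}
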